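\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\Fl}{\EuScript{F}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\T}{\otimes}
\newcommand{\hk}{\hookrightarrow}

\begin{document}

\title[Degenerate Pl\"ucker relations without tableaux]
{Degenerate Pl\"ucker relations without tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Fl^a_\la$ be a degenerate flag variety of type $A$. A theorem of E.~Feigin
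says that its ideal in a product of projective spaces is generated by the degenerate
Pl\"ucker relations. We prove this theorem by a single induction on the degree of a
polynomial, in which minors are restricted to coordinate subspaces of matrices.
The proof uses no tableaux, no monomial bases and no dimension counts.
The embedding of $\Fl^a_\la$ into the product of projective spaces, the description
of the coordinate ring by PBW-graded modules and the flatness of the degeneration
follow as corollaries.
\end{abstract}

\maketitle

\section*{Introduction}
Let $V_\la$ be an irreducible finite-dimensional $\msl_n$-module with highest weight
vector $v_\la$, and let $V^a_\la$ be its associated graded space for the PBW filtration.
The negative root vectors commute on $V_\la^a$, so they define an action of the group
$\bG_a^M$, $M=n(n-1)/2$. The degenerate flag variety $\Fl^a_\la$ is the closure of the
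orbit of $[v_\la]$ in $\bP(V^a_\la)$. Feigin introduced these varieties in \cite{Fe}.
His main theorem \cite[Theorem 3.13]{Fe} states that the ideal of $\Fl^a_\la$ in a product
of projective spaces is generated by explicit quadrics, the degenerate Pl\"ucker
relations. The purpose of this paper is to give a short self-contained proof.

The original proof constructs a basis of the coordinate ring labeled by semistandard
PBW-tableaux. The tableaux are shown to span, are shown to be independent, and are
counted by a bijection with Vinberg's patterns. A localization argument then identifies
the ideal. The embedding into the product of projective spaces is taken from \cite{FFL}.
Two other approaches to the equations are known. One passes through toric degenerations
and lattice points of poset polytopes (see \cite{FFFM}, \cite{M1}, \cite{M2}).
The other realizes $\Fl^a_\la$ as a Schubert variety for a larger group \cite{CL}, so that
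Ramanathan's theorem on the equations of Schubert varieties \cite{R} applies.
None of these results is used below, and neither is the classical theorem on the ideal
of a flag variety.

Our argument runs as follows. On the open orbit a Pl\"ucker coordinate $X_J$ is a minor
$D_J$ of a matrix with free entries $Z_{bc}$. Let $Y(J)$ be the largest Young diagram of
entries in the first $|J|$ rows that can be set to zero without killing $D_J$.
Given a polynomial $P$ vanishing on the orbit, write $P=\sum X_JP_J$, where the sets $J$
have the smallest available size. Take the term with the lexicographically largest
$Y(J)$ and set the entries in $Y(J)$ to zero. All other terms disappear, so $P_J$ vanishes
on this subspace. By induction, $P_J$ is congruent to a combination of variables $X_L$
that vanish there. One Pl\"ucker relation for each product $X_LX_J$ now replaces $J$ by
smaller sets.

Restriction to subvarieties in order to isolate one term is Hodge's method for
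Schubert varieties (see \cite{HP}, \cite{DEP}). Induction over a family of ideals
generated by variables is familiar from Koszul filtrations \cite{CTV}.
Lemma \ref{exchange} is a variant of the straightening step in \cite[Section 4]{Fe}
and \cite[\S 8.1]{Fu}. Up to a symmetry, the diagrams $Y(J)$ are the order ideals that
underlie PBW-tableaux in \cite{FFFM}, \cite{M1}. Our contribution is to use these diagrams
as patterns of zeros and to run the induction on the ideal itself, so that no basis has
to be constructed. In particular, we neither use nor reprove the basis theorem of \cite{Fe}.

The plan of the paper is the following.\\
\noindent Section $1$ fixes the notation, states the theorems and checks that the
relations hold.\\
\noindent Section $2$ contains two lemmas on the diagrams $Y(J)$.\\
\noindent Section $3$ contains the induction, which proves the main theorem.\\
\noindent Section $4$ derives the embedding, the coordinate ring and flatness.

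\section{Degenerate flag varieties and Pl\"ucker relations}
\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $(b,c]=\{j\in\bZ:\ b<j\le c\}$; the latter set is empty
if $b\ge c$. Let $v_1,\dots,v_n$ be the standard basis of $\bC^n$. For $b<c$ let $f_{bc}$
be the matrix unit sending $v_b$ to $v_c$. These elements span the subalgebra
$\fn^-\subset\msl_n$. For a dominant weight $\la$ put
\[
F_r=\mathrm{span}\{x_1\cdots x_lv_\la:\ x_i\in\fn^-,\ l\le r\}\subset V_\la,\qquad
V^a_\la=\bigoplus_{r\ge 0}F_r/F_{r-1},
\]
where $F_{-1}=0$. The $f_{bc}$ induce commuting operators $f^a_{bc}$ of degree one on
$V^a_\la$. Let $E$ be the vector space of tuples $Z=(Z_{bc})_{1\le b<c\le n}$. The group
$\bG_a^M=E$ acts on $V^a_\la$ by the operators $\exp(\sum Z_{bc}f^a_{bc})$, and
$\Fl^a_\la=\overline{\bG_a^M[v_\la]}\subset\bP(V^a_\la)$.

The module $V_{\om_p}=\Lambda^p\bC^n$ has the basis of wedge products $v_J$, $J\subset[n]$,
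$|J|=p$. Put $\deg v_J=\deg J=|J\setminus[p]|$. The operator $f_{bc}$ raises this degree by
one if $b\le p<c$, and preserves it otherwise. Moreover, $\pm v_J$ is obtained from
$v_{[p]}$ by applying $\deg J$ such operators. Hence $V^a_{\om_p}$ is the space
$\Lambda^p\bC^n$, with $f^a_{bc}=f_{bc}$ for $b\le p<c$ and $f^a_{bc}=0$ otherwise.
It follows that
\begin{equation}\label{orbit}
\exp\Bigl(\sum Z_{bc}f^a_{bc}\Bigr)v_{[p]}=
\bigwedge_{b=1}^p\Bigl(v_b+\sum_{c>p}Z_{bc}v_c\Bigr).
\end{equation}

Fix $1\le d_1<\dots<d_s<n$. Let
\[
\Fl^a(d_1,\dots,d_s)\subset\bP(V^a_{\om_{d_1}})\times\dots\times\bP(V^a_{\om_{d_s}})
\]
be the closure of the $\bG_a^M$-orbit of the tuple of highest weight lines.
Let $S$ be the polynomial ring in the coordinates $X_J$ dual to the $v_J$,
$|J|\in\{d_1,\dots,d_s\}$. For a sequence $J$ the symbol $X_J$ is understood to be
alternating in the entries. We have $S=\bigoplus_\la S_\la$, where
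$\la=\sum m_i\om_{d_i}$, $m_i\ge 0$, and $S_\la$ consists of the polynomials that have degree
$m_i$ in the variables with $|J|=d_i$ for each $i$. The elements of the spaces $S_\la$ are
called multi-homogeneous.

\subsection{The relations and the main theorem}
Let $t\in\bC$. Take $p\ge q$ in $\{d_1,\dots,d_s\}$, a number $1\le k\le q$, and two sequences
$L=(l_1,\dots,l_p)$ and $J=(j_1,\dots,j_q)$, each consisting of distinct elements of $[n]$ in
any order. Denote by $e(\cdot)$ the number of entries of a sequence that lie in $(q,p]$. Put
\begin{equation}\label{rel}
R^{k;t}_{L,J}=t^{e(j_1,\dots,j_k)}X_LX_J-
\sum_{1\le r_1<\dots<r_k\le p}t^{e(l_{r_1},\dots,l_{r_k})}X_{L'}X_{J'},
\end{equation}
where $0^0=1$, the sequence $L'$ is $L$ with $l_{r_1},\dots,l_{r_k}$ replaced by
$j_1,\dots,j_k$, and $J'=(l_{r_1},\dots,l_{r_k},j_{k+1},\dots,j_q)$.

\begin{dfn}
The ideal $I^t\subset S$ is generated by all $R^{k;t}_{L,J}$. We put $Q^t=S/I^t$,
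$I^a=I^0$ and $Q^a=Q^0$.
\end{dfn}

For $t=1$ the elements \eqref{rel} are the classical Pl\"ucker relations. For $t=0$ they are
the degenerate relations $R^{k;a}_{L,J}$ of \cite{Fe}, where the family in $t$ also appears.
Here is the main theorem.

\begin{thm}[Feigin]\label{main}
A multi-homogeneous polynomial vanishes on $\Fl^a(d_1,\dots,d_s)$ if and only if it belongs
to $I^a$. The ideal $I^a$ is prime.
\end{thm}

It is proved in Section \ref{ideal}. In Section \ref{cons} we deduce the following
statements, which are also due to \cite{FFL} and \cite{Fe}. The first of them shows that
Theorem \ref{main} describes the varieties $\Fl^a_\la$ as originally defined.

\begin{thm}\label{second}
Let $\la=\sum m_i\om_{d_i}$, $m_i\ge 0$.
\begin{enumerate}
\item There is a $\bG_a^M$-equivariant embedding
$V^a_\la\hk\bigotimes_i(V^a_{\om_{d_i}})^{\T m_i}$ sending $v_\la$ to the product of the
highest weight vectors. If all $m_i>0$, it identifies $\Fl^a_\la$ with $\Fl^a(d_1,\dots,d_s)$.
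\item $Q^a\simeq\bigoplus_\la(V^a_\la)^*$, with the multiplication dual to the embeddings
$V^a_{\la+\mu}\hk V^a_\la\T V^a_\mu$, $v_{\la+\mu}\mapsto v_\la\T v_\mu$.
\item The algebras $Q^t$ are the fibers of a free $\bC[t]$-algebra. For $t\ne 0$ they are
isomorphic to the coordinate ring $Q^1$ of the classical flag variety.
\end{enumerate}
\end{thm}

\subsection{Minors}
We treat all values of $t$ at once. A reader interested only in Theorem \ref{main} may put
$t=0$. For $Z\in E$ let $A_p$ be the $p\times n$ matrix with entries
\[
(A_p)_{bc}=\begin{cases}
0,& c<b,\\ 1,& c=b,\\ tZ_{bc},& b<c\le p,\\ Z_{bc},& c>p.
\end{cases}
\]
Let $D_J$ be the minor of $A_{|J|}$ in the columns $J$. For $P\in S$ denote by $P(D)$ the
polynomial function on $E$ obtained by substituting $D_J$ for $X_J$. For $t=0$ the $D_J$ are
the coordinates of the vector \eqref{orbit}. Thus a multi-homogeneous $P$ vanishes on
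$\Fl^a(d_1,\dots,d_s)$ exactly when $P(D)=0$ for $t=0$.

\begin{lem}\label{hold}
If $P\in I^t$, then $P(D)=0$.
\end{lem}
\begin{proof}
Let $w_j\in\bC^p$ and $u_j\in\bC^q$ be the columns of $A_p$ and $A_q$. Sylvester's identity reads
\[
D_L\,w_{j_1}\wedge\dots\wedge w_{j_k}=
\sum_{r_1<\dots<r_k}D_{L'}\,w_{l_{r_1}}\wedge\dots\wedge w_{l_{r_k}}.
\]
Indeed, if $w_{l_1},\dots,w_{l_p}$ is a basis, this is Cramer's rule for expanding
$w_{j_1}\wedge\dots\wedge w_{j_k}$ in the induced basis of $\Lambda^k\bC^p$; by continuity it
holds for arbitrary vectors. The projection $\bC^p\to\bC^q$ onto the first $q$ coordinates sends
$w_j$ to $tu_j$ if $j\in(q,p]$, and to $u_j$ otherwise. Applying this projection and multiplying by
$u_{j_{k+1}}\wedge\dots\wedge u_{j_q}$, we get $R^{k;t}_{L,J}(D)=0$.
\end{proof}

\begin{example}\label{sl3}
Let $n=3$, $d_1=1$, $d_2=2$. Then
\[
A_1=\begin{pmatrix}1&Z_{12}&Z_{13}\end{pmatrix},\qquad
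A_2=\begin{pmatrix}1&tZ_{12}&Z_{13}\\0&1&Z_{23}\end{pmatrix},
\]
and the minors satisfy $R^{1;t}_{(2,3),(1)}=X_{23}X_1-tX_{13}X_2+X_{12}X_3$.
\end{example}

\section{Young diagrams and vanishing of minors}
By a diagram we mean a set $Y\subset[n]\times[n]$ that contains, with a cell $(b,c)$, all
cells $(b',c')$ with $b'\le b$ and $c'\le c$. Here $b$ is the row and $c$ is the column.
A diagram defines the coordinate subspace
\[
E_Y=\{Z\in E:\ Z_{bc}=0\text{ whenever }(b,c)\in Y,\ b<c\}.
\]

\begin{dfn}
For $J\subset[n]$ put
\[
Y(J)=\{(b,c)\in[n]\times[n]:\ |J\setminus(b,c]|\ge b\}.
\]
\end{dfn}

This is a diagram: decreasing $c$ does not shrink $J\setminus(b,c]$, and decreasing $b$ by one
removes at most one element from it. If $|J|=p$, then $Y(J)$ has exactly $p$ rows and contains
the square $[p]\times[p]$.

\begin{lem}\label{zeros}
Let $|J|=p\in\{d_1,\dots,d_s\}$.
\begin{enumerate}
\item If a diagram $Y$ has at most $p$ rows and $Y\not\subset Y(J)$, then $D_J$ vanishes on $E_Y$.
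\item $D_J$ does not vanish identically on $E_{Y(J)}$.
\item The diagram $Y(J)$ determines $J$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $(b,c)\in Y\setminus Y(J)$. For $Z\in E_Y$ the first $b$ rows of $A_p$ are zero in the
columns $(b,c]$. Fewer than $b$ elements of $J$ lie outside $(b,c]$, so these $b$ rows of the
minor $D_J$ are linearly dependent. This proves (1).

Write $[p]\setminus J=\{b_1<\dots<b_r\}$ and $J\setminus[p]=\{c_1>\dots>c_r\}$. For $b\le p<c$ we have
\[
|J\setminus(b,c]|=b-\#\{i:\ b_i\le b\}+\#\{i:\ c_i>c\}.
\]
Both sets of indices are initial segments of $[r]$. So $(b,c)\notin Y(J)$ if and only if
$b_i\le b$ and $c_i\le c$ for some $i$. Therefore the $(b_i,c_i)$ are exactly the minimal cells
of $([p]\times[n])\setminus Y(J)$, which gives (3). The point with all $Z_{b_ic_i}=1$ and all other
coordinates zero lies in $E_{Y(J)}$. At this point the columns $J$ of $A_p$ form a permutation
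matrix, which gives (2).
\end{proof}

For two sets of the same size we write $J'\prec J$ if $Y(J')$ is shorter than $Y(J)$ in the
leftmost column where these diagrams differ. By Lemma \ref{zeros}(3) this is a total order.
Clearly, $J'\prec J$ implies $Y(J)\not\subset Y(J')$.

\begin{lem}\label{exchange}
Let $|L|=p\ge q=|J|$, where $p,q\in\{d_1,\dots,d_s\}$. If $Y(J)\not\subset Y(L)$, then
\[
X_LX_J\in I^t+\sum_{J'\prec J}X_{J'}S.
\]
\end{lem}
\begin{proof}
Take $(b,c)\in Y(J)\setminus Y(L)$ and put $C=(b,c]$, so that
\[
|L\setminus C|<b\le|J\setminus C|.
\]
We have $b\le q$, and $c>p$ because $Y(L)$ contains $[p]\times[p]$. Thus $(q,p]\subset C$.
List $J$ so that $J\setminus C=\{j_1,\dots,j_k\}$. Then $X_LX_J$ is the first term of
$R^{k;t}_{L,J}$, with coefficient $t^0=1$. In each nonzero term of the sum in \eqref{rel} we have
\[
J'\setminus C\subset L\setminus C,\qquad J'\supset J\cap C.
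\]
We claim that $J'\prec J$. The first inclusion gives $(b,c)\notin Y(J')$, so column $c$ has become
shorter. It remains to see that no column $c'<c$ has become longer. Let $(b',c')\notin Y(J)$.
Since $(b,c)\in Y(J)$, we have $b'>b$, and so $(b',c']\subset C$. By the second inclusion,
$|J'\setminus(b',c']|\le|J\setminus(b',c']|<b'$. Hence $(b',c')\notin Y(J')$.
\end{proof}

\begin{example}
In Example \ref{sl3} the diagrams have the following row lengths:
\[
\begin{array}{c|ccc|ccc}
J&\{2\}&\{3\}&\{1\}&\{2,3\}&\{1,3\}&\{1,2\}\\ \hline
Y(J)&(1)&(2)&(3)&(2,2)&(3,2)&(3,3)
\end{array}
\]
For $q=1$, $p=2$ the lemma applies only to $J=\{1\}$, $L=\{2,3\}$. It gives
$X_{23}X_1\equiv tX_{13}X_2-X_{12}X_3$, and indeed $\{2\}\prec\{3\}\prec\{1\}$.
\end{example}

\section{The ideal $I^t$}\label{ideal}
For a diagram $Y$ with $h$ rows let $\fa_Y\subset S$ be the ideal generated by the variables
$X_L$ with $|L|\ge h$ and $Y\not\subset Y(L)$. By Lemmas \ref{hold} and \ref{zeros}(1), the function
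$P(D)$ vanishes on $E_Y$ for every $P\in I^t+\fa_Y$. We prove a converse.

\begin{prop}\label{key}
Let $Y$ be a diagram with $h$ rows. Let $P\in S_\la$, where $\la$ is a sum of weights $\om_d$ with
$d\ge h$. If $P(D)$ vanishes on $E_Y$, then $P\in I^t+\fa_Y$.
\end{prop}
\begin{proof}
We use induction on the total degree of $P$, for all $Y$ at once. The case $\la=0$ is trivial.
Let $q\ge h$ be the smallest number such that $\om_q$ occurs in $\la$, and suppose that
$P\notin I^t+\fa_Y$. Every monomial of $S_\la$ contains a variable indexed by a $q$-element set.
So we can write
\begin{equation}\label{expand}
P\equiv X_JP_J+\sum_{J'\prec J}X_{J'}P_{J'}\pmod{I^t+\fa_Y},
\end{equation}
where $|J|=q$ and $P_J,P_{J'}\in S_{\la-\om_q}$. Choose such an expression with $J$ as small as
possible. Then $X_J\notin\fa_Y$, since otherwise the first term could be dropped. Hence
$Y\subset Y(J)$, and so $E_{Y(J)}\subset E_Y$.

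Substitute the minors into \eqref{expand} and restrict to the vector space $E_{Y(J)}$. The function
$P(D)$ and the elements of $I^t+\fa_Y$ vanish there. So do the $D_{J'}$ with $J'\prec J$, by
Lemma \ref{zeros}(1). Therefore the product $D_J\cdot P_J(D)$ vanishes on $E_{Y(J)}$.
By Lemma \ref{zeros}(2), so does $P_J(D)$.

The diagram $Y(J)$ has $q$ rows, and $\la-\om_q$ is a sum of weights $\om_d$ with $d\ge q$.
The induction hypothesis gives $P_J\in I^t+\fa_{Y(J)}$. Applying Lemma \ref{exchange} to each
generator $X_L$ of $\fa_{Y(J)}$ and taking components of degree $\la$, we obtain
\[
X_JP_J\in I^t+\sum_{J'\prec J}X_{J'}S_{\la-\om_q}.
\]
So the first term of \eqref{expand} can be absorbed into the others. This contradicts the choice
of $J$ or, if there is no $J'\prec J$, the assumption $P\notin I^t+\fa_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the empty diagram we have $E_Y=E$ and $\fa_Y=0$. Thus Lemma \ref{hold} and
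Proposition \ref{key} show that, for every $t$ and $\la$,
\begin{equation}\label{ker}
I^t\cap S_\la=\{P\in S_\la:\ P(D)=0\}.
\end{equation}
For $t=0$ this is the first claim of the theorem. Next, introduce variables $y_1,\dots,y_s$.
By \eqref{ker}, $I^t$ is the kernel of the homomorphism from $S$ to the polynomial ring
$\bC[Z_{bc},y_i]$ that sends $X_J$ to $y_iD_J$ for $|J|=d_i$. Hence $I^t$ is prime.
\end{proof}

\begin{rem}
For $t=1$ the matrices $A_p$ consist of the top rows of one unitriangular matrix, so
\eqref{ker} is the classical theorem on the ideal of a partial flag variety.
\end{rem}

\section{Coordinate rings and flatness}\label{cons}
In this section we prove Theorem \ref{second}. For $\la=\sum m_i\om_{d_i}$ put
\[
u^t_\la(Z)=\bigotimes_{i=1}^s\Bigl(\sum_{|J|=d_i}D_J(Z)\,v_J\Bigr)^{\T m_i}\ \in\
T_\la=\bigotimes_{i=1}^s(\Lambda^{d_i}\bC^n)^{\T m_i}.
\]
Let $W^t_\la$ be the span of the vectors $u^t_\la(Z)$, $Z\in E$. Their coordinates are the
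functions $P(D)$ for the monomials $P\in S_\la$. Therefore \eqref{ker} gives
\begin{equation}\label{dual}
Q^t_\la\simeq(W^t_\la)^*.
\end{equation}
The vector $u_\la=u^t_\la(0)$ is the product of the highest weight vectors. For $t=1$ the vectors
$u^t_\la(Z)$ form its orbit under the lower unitriangular group. So
$W^1_\la=\mathrm U(\fn^-)u_\la$ is a copy of $V_\la$. For $t=0$ they form its $\bG_a^M$-orbit in
$T_\la=\bigotimes_i(V^a_{\om_{d_i}})^{\T m_i}$, by \eqref{orbit}. So $W^0_\la=\bC[f^a_{bc}]u_\la$.

\begin{lem}\label{dim}
$\dim Q^t_\la=\dim W^t_\la=\dim V_\la$ for all $t$.
\end{lem}
\begin{proof}
The number $\dim(I^t\cap S_\la)$ is the rank of a matrix with entries polynomial in $t$, namely
the matrix of monomial multiples of the relations \eqref{rel}. By \eqref{ker}, the same is true of
$\dim Q^t_\la$, which is the rank of the map $P\mapsto P(D)$ on $S_\la$. Neither rank can exceed
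its generic value, and their sum is always $\dim S_\la$. So both are constant. Now take $t=1$ and
use \eqref{dual}.
\end{proof}

\subsection{The embedding and the coordinate ring}
Identify $V_\la$ with $W^1_\la$ and $v_\la$ with $u_\la$. Grade $T_\la$ by the sum of the degrees of
the factors. On $T_\la$ the operator $f_{bc}$ is the sum of $f^a_{bc}$, which has degree one, and an
operator of degree zero. Hence $F_r\subset V_\la$ lies in degrees at most $r$. Taking the component
of degree $r$ defines maps $F_r/F_{r-1}\to T_\la$, and their sum $V^a_\la\to T_\la$ commutes with the
$f^a_{bc}$. Its image is $\bC[f^a_{bc}]u_\la=W^0_\la$. By Lemma \ref{dim} it is injective, so
\[
V^a_\la\simeq W^0_\la\subset T_\la.
\]
Under this isomorphism $\Fl^a_\la$ is the closure of the set of points $[u^0_\la(Z)]$. If all
$m_i>0$, this closure is the image of $\Fl^a(d_1,\dots,d_s)$ under the Segre--Veronese embedding.
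This proves (1).

Up to the order of the factors, $u^0_{\la+\mu}(Z)=u^0_\la(Z)\T u^0_\mu(Z)$. This gives the embedding
$W^0_{\la+\mu}\hk W^0_\la\T W^0_\mu$, whose dual is the multiplication of functions of $Z$.
Together with \eqref{dual}, this proves (2).

\subsection{Flatness}
Regard $t$ as a variable and consider the quotient of $S[t]$ by the relations \eqref{rel}.
Its component of degree $\la$ is a finitely generated $\bC[t]$-module. All fibers of this module
have the same dimension by Lemma \ref{dim}, so it is free.

Finally, let $X_{L'}X_{J'}$ be any term of \eqref{rel}, the first one included. Then
$\deg L'+\deg J'$ is the number of entries of $L$ and $J$ greater than $p$, plus $e(J')$.
It therefore differs from the exponent of $t$ in this term by a constant that depends only on the
relation. So for $t\ne 0$ the substitution $X_J\mapsto t^{\deg J}X_J$ takes $R^{k;1}_{L,J}$ to a
nonzero multiple of $R^{k;t}_{L,J}$, and $Q^t\simeq Q^1$. This proves (3).

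\end{document}
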